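# A short proof of the Bianchini–Yu structure theorem for scalar conservation laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bianchini and Yu proved that a BV entropy solution of $u_t+f(u)_x=0$, with no convexity assumption on $f\in C^2$, is continuous outside countably many Lipschitz curves. They also proved that it has one-sided limits in cones at all but countably many jump points. We derive their theorem directly from Kruzhkov's inequality, without approximate solutions, interaction estimates or a Lagrangian representation. The proof needs only $f\in C^1$, and it gives explicit regions of one-sided continuity at every point. Their wave representation then follows as a consequence.

## 1. Introduction

Let $f\in C^1(\mathbb R)$, let $u_0$ have bounded variation on $\mathbb R$, and let $u$ be the entropy solution of
$$u_t+f(u)_x=0,\qquad u(0,\cdot)=u_0 .$$
We take $u$ continuous in $t$ with values in $L^1_{\rm loc}$, and right-continuous in $x$. Fix $\Lambda>0$ with $|f'|\le\Lambda$ on $[\inf u_0,\sup u_0]$. Put
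$$\sigma(a,b)=\frac{f(b)-f(a)}{b-a},\qquad \sigma(a,a)=f'(a),$$
$$\lambda(t,x)=\sigma\big(u(t,x-),u(t,x+)\big),\qquad \Xi=\{(t,x):u(t,x-)\ne u(t,x+)\}.$$
When a point $P=(\bar t,\bar x)$ is fixed, we write $u^\pm=u(\bar t,\bar x\pm)$.

**Theorem 1.**

**(a)** $\Xi$ is covered by countably many $\Lambda$-Lipschitz graphs $x=\gamma(t)$.

**(b)** $u$ is continuous, as a function of $(t,x)$, at every point outside $\Xi$.

**(c)** There is a countable set $\Theta\subset\Xi$ such that, for every $P\in\Xi\setminus\Theta$ and every $\delta>0$,
$$u(t,x)\to u^\pm\quad\text{as }(t,x)\to P\text{ with }\ \pm\big(x-\bar x-\lambda(P)(t-\bar t)\big)>\delta|t-\bar t|. \tag{1}$$
In particular, since $u$ is bounded, $P$ is an $L^1$-approximate jump point, and the jump has the Rankine–Hugoniot speed.

**(d)** Through every point $P$ pass two Lipschitz curves $\gamma^-\le\gamma^+$ such that
$$u(t,x)\to u^\pm\quad\text{as }(t,x)\to P\text{ with }\ \pm\big(x-\gamma^\pm(t)\big)>0. \tag{2}$$
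One can take
$$\gamma^\pm(t)=\begin{cases}\bar x+f'(u^\pm)(t-\bar t),&0\le t\le\bar t,\\ \bar x\pm\Lambda(t-\bar t),&t\ge\bar t.\end{cases} \tag{3}$$

### Earlier work

Structure theorems of this type were proved under genuine nonlinearity by DiPerna [10], Dafermos [7] and Bressan–LeFloch [5]. Fluxes with one or finitely many inflection points were treated by Dafermos [8] and Liu [12].

For general $f\in C^2$ and $u_0\in L^1\cap BV$, Theorem 1 without formula (3) is the main theorem of Bianchini and Yu [4]. Their proof traces waves in front-tracking approximations and uses the quadratic interaction estimate of Bianchini and Modena [3]. Both are passed to the limit through an analysis of level sets. The set $\Theta$ then consists of the atoms of a cancellation measure and an interaction measure.

Bianchini and Marconi [2] extended this Lagrangian method to bounded solutions with smooth flux, again starting from front tracking. They obtain traces modulo the intervals on which $f$ is affine. Marconi [13] gives a simpler representation for piecewise monotone data. Baitenov and Modena [1] recently proved the quadratic estimate with a functional that needs no wave tracing. In any dimension, Silvestre [14] proved continuity outside a jump set, assuming genuine nonlinearity.

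### What is new

The main point is the proof of (c) in Section 3. It replaces interaction estimates by one consequence of $L^1$ contraction: *in every uniformly moving frame, the $L^1$-speed of $t\mapsto u(t)$ is nonincreasing.* These speeds are continuous outside a countable set of times. At the remaining times, the elementary forward estimate at a shock can be run backward.

Section 4 constructs characteristics directly from the maximum principle and proves (a). Section 5 treats the exceptional times and proves (b) and (d). To my knowledge, formula (3) and the extension to $C^1$ fluxes are also new. Statement (b) fails for Lipschitz fluxes.

Section 6 is not needed for Theorem 1. It recovers the second main result of [4], the wave representation, and shows that (2) also holds for the wave envelopes used there as $\gamma^\pm$. The quadratic estimate is neither used nor reproved, and our $\Theta$ is defined without it.

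## 2. Tools

Let $V(t)$ be the total variation of $u(t)$. We use the following classical facts [11], [9].

- $u$ takes values in $[\inf u_0,\sup u_0]$, $V$ is nonincreasing, and $\|u(t+h)-u(t)\|_{L^1}\le\Lambda V(0)h$.
- If $a<b$, $f(a)=f(b)=0$ and $f\ge0$ on $[a,b]$, then the stationary step from $a$ to $b$ is an entropy solution.
- Any two entropy solutions satisfy Kruzhkov's inequality
$$\partial_t(u-v)_++\partial_x\big[\sigma(u,v)(u-v)_+\big]\le0.$$

Let $u,v$ be BV entropy solutions, and let $\alpha,\beta$ be Lipschitz with $\alpha<\beta$ on $(t_1,t_2)$. Test Kruzhkov's inequality with $\theta_\varepsilon(x-\alpha(t))\,\theta_\varepsilon(\beta(t)-x)$, where $\theta_\varepsilon(y)=\min(y_+/\varepsilon,1)$. Letting $\varepsilon\to0$ gives
$$\Big[\int_{\alpha(t)}^{\beta(t)}(u-v)_+\,dx\Big]_{t_1}^{t_2}\le\int_{t_1}^{t_2}\Big\{\big[(\sigma(u,v)-\dot\alpha)(u-v)_+\big](t,\alpha+)+\big[(\dot\beta-\sigma(u,v))(u-v)_+\big](t,\beta-)\Big\}dt. \tag{4}$$
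In particular, if $v$ also takes values in $[\inf u_0,\sup u_0]$, then
$$\int_{a+\Lambda h}^{b-\Lambda h}|u-v|(t+h)\,dx\le\int_a^b|u-v|(t)\,dx \tag{5}$$
whenever $b-a>2\Lambda h$. Infinite endpoints are allowed.

We freely use two symmetries: $(u,f)\mapsto(-u,-f(-\,\cdot))$, which preserves speeds, and $(x,f)\mapsto(-x,-f)$.

Let $I(t,x)$ be the closed interval with endpoints $u(t,x\pm)$. The completed graph
$$\Gamma_t=\{(x,w):w\in I(t,x)\}$$
is a closed set and a continuous curve. We call $w$ the *height* of $(x,w)$. We order $\Gamma_t$ from left to right, running through each vertical segment from $u(t,x-)$ to $u(t,x+)$, and denote this order by $\preceq$.

The first lemma is the local maximum principle.

**Lemma 2.** Let $w\in I(t,x)$ and $0<h\le t$. Let $K$ be the closed convex hull of the values of $u$ on $[t-h,t]\times[x-2\Lambda h,x+2\Lambda h]$. Then $w\in I(t-h,x-qh)$ for some $q\in f'(K)\subset[-\Lambda,\Lambda]$.

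*Proof.* Write $f'(K)=[q_1,q_2]$. If the claim fails, the compact arc of $\Gamma_{t-h}$ over $[x-q_2h,x-q_1h]$ misses the height $w$. Say it lies below. Then $u(t-h)\le k<w$ on an $\varepsilon$-neighbourhood of this interval, for some $k\in K$ and $0<\varepsilon<\Lambda h$.

Apply (4) with $v\equiv k$, $\alpha(s)=x-\varepsilon+q_2(s-t)$ and $\beta(s)=x+\varepsilon+q_1(s-t)$. Both boundary terms are nonpositive. Hence $u(t)\le k$ near $x$, contradicting $w\in I(t,x)$. ∎

The second lemma is a standard property of strict convergence in BV.

**Lemma 3.** Let $t_n\to\bar t$ with $V(t_n)\to V(\bar t)$. Suppose that $(x_n,w_n)\preceq(x_n',w_n')$ in $\Gamma_{t_n}$, with $x_n,x_n'\to\bar x$, $w_n\to w$ and $w_n'\to w'$. Then the sequence $u^-,w,w',u^+$ is monotone. In particular, $w'=u^-$ forces $w=u^-$, and $w=u^+$ forces $w'=u^+$.

*Proof.* Along a subsequence, $u(t_n)\to u(\bar t)$ almost everywhere. Let $a<\bar x<b$ be points of convergence. The variation on $\mathbb R\setminus[a,b]$ is lower semicontinuous, and the total variation converges. Therefore
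$$|u(\bar t,a)-w|+|w-w'|+|w'-u(\bar t,b)|\le\limsup_n|D_xu(t_n)|([a,b])\le|D_xu(\bar t)|([a,b]).$$
Letting $a,b\to\bar x$ gives $|u^--w|+|w-w'|+|w'-u^+|\le|u^--u^+|$. ∎

## 3. Regular times: proof of (c)

For $p\in\mathbb R$ define
$$D_p(t,h)=\int_{\mathbb R}|u(t+h,x+ph)-u(t,x)|\,dx,\qquad W_p(t)=\sup_{h>0}\frac{D_p(t,h)}h .$$
Then $W_0\le\Lambda V(0)$ and $|W_p-W_q|\le|p-q|V(0)$. Translates of $u$ are entropy solutions, so (5) shows that $D_p$ and $W_p$ are nonincreasing in $t$. (This monotonicity is familiar for contraction semigroups; see [6].)

By this monotonicity and the triangle inequality, $D_p$ is subadditive in $h$. Thus $D_p(t,H)\le (H/h)D_p(t,h)+O(h)$ for each fixed $H$, and so
$$W_p(t)=\lim_{h\downarrow0}D_p(t,h)/h. \tag{6}$$

Call a time *regular* if it is positive and $V$ and all the $W_p$ are continuous at it. It suffices to check rational $p$, so only countably many times are not regular. Each $u(t)$ has countably many jumps. Hence
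$$\Theta=\{(t,x)\in\Xi:\ t\text{ is not regular}\}$$
is countable, and (c) is contained in the next proposition.

**Proposition 4.** Let $\bar t$ be regular and $P=(\bar t,\bar x)$. If $P\notin\Xi$, then $u$ is continuous at $P$. If $P\in\Xi$, then (1) holds. In both cases Oleinik's inequalities hold:
$$\sigma(k,u^+)\le\lambda(P)\le\sigma(u^-,k)\qquad\text{for all }k\in I(P). \tag{7}$$

*Proof.* By Lemma 3, every limit value of $u$ at $P$ lies in $I(P)$. This settles the case $P\notin\Xi$.

Let $P\in\Xi$, say with $u^-<u^+$. Move $P$ to the origin and pass to the frame moving with speed $\lambda(P)$. This subtracts a linear function from $f$ and turns $D_{\lambda(P)},W_{\lambda(P)}$ into $D_0,W_0$. We enlarge $\Lambda$ accordingly. After adding a constant to $f$, we have $f(u^-)=f(u^+)=0$.

*Step 1: the jump is admissible.* By Lemma 2, for $t<0$ the graph $\Gamma_t$ reaches both heights $u^\pm$ over $|x|\le\Lambda|t|$. By Lemma 3, $u(t,x)\to u^\pm$ as $(t,x)\to0$ with $t<0$ and $\pm x>\Lambda|t|$.

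Fix $k\in(u^-,u^+)$ and put $R=2\Lambda h$. Apply (4) on $(-h,0)\times(-R,R)$ to the pairs $(u,k)$ and $(k,u)$. In both cases the right-hand side is $hf(k)+o(h)$ as $h\downarrow0$. Hence
$$\int_{-R}^R\eta(u(0))\,dx-\int_{-R}^R\eta(u(-h))\,dx\le c\,hf(k)+o(h),\qquad \eta(w)=\frac{(w-k)_+}{u^+-k}+\frac{(k-w)_+}{k-u^-},$$
with $c>0$ independent of $h$. The first integral is $2R+o(h)$, because $\eta(u^\pm)=1$. The second is at most $2R+o(h)$, because $\eta\le1$ on $I(P)$. So $f(k)\ge0$. This is (7), with the endpoint cases following by continuity.

*Step 2: forward in time.* By Step 1, the function $\bar u$ equal to $u^\pm$ for $\pm x>0$ is a stationary entropy solution. For every $C>0$, (5) gives
$$\int_{|x|<Ch}|u(h)-\bar u|\le\int_{|x|<(C+\Lambda)h}|u(0)-\bar u|=o(h). \tag{8}$$

*Step 3: backward in time.* The continuity of $W_0$ and (6) give
$$\int_{\mathbb R}|u(0)-u(-h)|\le hW_0(-h)=hW_0(0)+o(h)=\int_{\mathbb R}|u(h)-u(0)|+o(h).$$
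Applying (5) to $u$ and $u(\cdot+h,\cdot)$ on two half-lines gives
$$\int_{|x|>Ch}|u(0)-u(-h)|\ge\int_{|x|>(C+\Lambda)h}|u(h)-u(0)|.$$
Subtract, and use (8) with $C+\Lambda$ in place of $C$:
$$\int_{|x|<Ch}|u(0)-u(-h)|\le\int_{|x|<(C+\Lambda)h}|u(h)-u(0)|+o(h)=o(h).$$

*Step 4: pointwise limits.* By Steps 2 and 3,
$$\int_{|x|<\delta|t|}|u(t)-\bar u|=o(|t|)$$
as $t\to0$ from either side. So there are points $y^\pm(t)$ with $0<\pm y^\pm(t)<\delta|t|$ and $u(t,y^\pm(t))\to u^\pm$. By Lemma 3, $u\to u^-$ to the left of $y^-$, and $u\to u^+$ to the right of $y^+$. This proves (1). ∎

## 4. Characteristics: proof of (a)

A *$w$-characteristic* is a $\Lambda$-Lipschitz curve $\gamma:[0,\bar t]\to\mathbb R$ such that
$$w\in I(t,\gamma(t))\ \text{ for all }t,\qquad \dot\gamma(t)=\lambda(t,\gamma(t))\ \text{ for a.e. }t.$$
These are generalized characteristics [7] that carry a value. Their use as boundaries, as in (iii) below, comes from [4] and [2], where they are obtained by front tracking.

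**Lemma 5.**

(i) If $w\in I(P)$, some $w$-characteristic ends at $P$.

(ii) If $w_n\to w$, a uniform limit of $w_n$-characteristics is a $w$-characteristic.

(iii) If $\alpha$ or $\beta$ is a $w$-characteristic and $v\equiv k\ge w$, then its boundary term in (4) is nonpositive a.e. Consequently, suppose two characteristics satisfy $\alpha<\beta$ on $(t_1,t_2)$. Between them, for $t_1\le t\le t_2$, $u$ stays in the closed convex hull of their two values and the values of $u(t_1)$ on $(\alpha(t_1),\beta(t_1))$.

*Proof.* We first note that any Lipschitz curve $\gamma$ satisfies $\dot\gamma=\lambda$ at almost every time it spends in $\Xi$. Let $j(t)$ be the length of $I(t,\gamma(t))$. Suppose that $t$ is regular, $j(t)>0$, and $\dot\gamma(t)$ exists but differs from $\lambda(t,\gamma(t))$. Then (1) gives $j(t')\to0$ as $t'\to t$, $t'\neq t$. So $t$ is a strict local maximum of $j$, and a function has only countably many of these.

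By Proposition 4, the condition on $\dot\gamma$ therefore needs checking only at points where $u$ is continuous.

(i) Apply Lemma 2 repeatedly, starting from $P$, with step $h=\bar t/n$. Joining the resulting points gives $\Lambda$-Lipschitz polygons $\gamma_n$. A subsequence converges uniformly to a curve $\gamma$.

For any $t$, Lemma 2 applied from the next vertex gives $y_n$ with $w\in I(t,y_n)$ and $|y_n-\gamma_n(t)|\le2\Lambda h$. Since $\Gamma_t$ is closed, $w\in I(t,\gamma(t))$.

Suppose that $u$ is continuous at $(t,\gamma(t))$. For every $\varepsilon>0$ there is a neighbourhood of $t$ on which the slopes of $\gamma_n$ are within $\varepsilon$ of $f'(w)$ for all large $n$. Hence $\dot\gamma(t)=f'(w)=\lambda(t,\gamma(t))$.

(ii) The closedness of $\Gamma_t$ and the argument about slopes apply unchanged.

(iii) If $u(t,\alpha+)>k\ge w$, then $k\in I(t,\alpha)$, and (7) gives $\sigma(k,u(t,\alpha+))\le\dot\alpha$ for a.e. such $t$. The term at $\beta$ is handled by the other inequality in (7). The upper bound on $u$ now follows from (4), and the lower bound by symmetry. ∎

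*Proof of (a).* Let $G$ be a Borel set of full measure consisting of heights $w$ such that

- $\Gamma_0$ has finitely many points of height $w$;
- the set $\{u=w\}$ has zero area.

The first condition holds for a.e. $w$, because the number of these points has integral $V(0)$ (Banach's indicatrix formula). The second fails for at most countably many $w$.

Let $w\in G$. Two $w$-characteristics with the same initial point cannot separate, since Lemma 5(iii) would give $u=w$ on a region of positive area between them. By Lemma 5(i),
$$\{(t,x):w\in I(t,x)\}\ \text{ is a finite union of }\Lambda\text{-Lipschitz graphs solving }\dot\gamma=\lambda\text{ a.e.} \tag{9}$$
As $w$ runs over a countable dense subset of $G$, these sets cover $\Xi$. ∎

## 5. Arbitrary points: proof of (b) and (d)

At a time that is not regular, waves might cancel completely at a point and leave no jump behind. The next proposition excludes this. Its two cases parallel the classification of characteristics in [2].

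**Proposition 6.** Let $\bar t>0$. There is a $u^-$-characteristic $\xi$ ending at $P$ such that

1. $u(t,x)\to u^-$ as $(t,x)\to P$ with $t\le\bar t$ and $x<\xi(t)$;
2. $\dot\xi\le f'(u^-)$ a.e. near $\bar t$.

The mirror statement holds for $u^+$.

*Proof.* Write $c=u^-$. Take $x_n\uparrow\bar x$ with $x_n<\bar x$, and put $w_n=u(\bar t,x_n)$, so that $w_n\to c$. Let $\xi_n$ be a $w_n$-characteristic ending at $(\bar t,x_n)$. A subsequence converges uniformly to a $c$-characteristic $\xi$ ending at $P$. By (7),
$$\dot\xi(t)\le\sigma\big(u(t,\xi(t)-),c\big)\quad\text{for a.e. }t. \tag{10}$$
Passing to a further subsequence, we are in one of two cases.

*Case A: no $\xi_n$ meets $\xi$.* Then $\xi_n(0)\to\xi(0)$ strictly from the left. Since $w_n\in I(0,\xi_n(0))$, we get $u_0(\xi(0)-)=c$. By Lemma 5(iii), the supremum of $|u-c|$ between $\xi_n$ and $\xi$ tends to $0$. This proves claim 1. It also gives $u(t,\xi(t)-)=c$ for all $t\le \bar t$, so (10) proves claim 2.

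*Case B: every $\xi_n$ meets $\xi$.* Let $t_n<\bar t$ be the last meeting time. By Lemma 5(iii), $u$ lies between $w_n$ and $c$ in the region
$$t_n<t\le\bar t,\qquad \xi_n(t)<x<\xi(t).$$
This proves claim 1.

For claim 2, assume by symmetry that $w_1\le c$. Let $k$ maximize $\sigma(\cdot,c)$ on $[w_1,c]$, and put $q=\sigma(k,c)$. By (10), $\dot\xi\le q$ a.e. on $(t_1,\bar t)$. It suffices to show that $k=c$.

Suppose that $k<c$. For $w\in(k,c]$ we have
$$(w-k)\,\sigma(k,w)=(c-k)\,q-(c-w)\,\sigma(w,c)\ge(w-k)\,q. \tag{11}$$
Let $0<\varepsilon<\bar x-x_1$. Apply (4) with $v\equiv k$, $\alpha=\xi_1$ and $\beta=\xi-\varepsilon$, from the last meeting time of $\alpha$ and $\beta$ up to $\bar t$. That meeting time lies in $(t_1,\bar t)$.

The term at $\alpha$ is nonpositive by Lemma 5(iii). The term at $\beta$ is nonpositive by (11), because $u(t,\beta-)\le c$ and $\dot\beta\le q$. Hence $u(\bar t)\le k$ on $(x_1,\bar x-\varepsilon)$. Letting $\varepsilon\to0$ gives $c\le k$, a contradiction. ∎

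*Proof of (d).* Define $\gamma^\pm$ by (3). For $t\ge\bar t$, Lemma 2 gives
$$u(t,x)\in I(\bar t,y)\quad\text{for some $y$ with }|y-x|\le\Lambda(t-\bar t). \tag{12}$$
If $x<\gamma^-(t)$, then $y<\bar x$, so $u(t,x)\to u^-$ as $(t,x)\to P$.

For $t<\bar t$ near $\bar t$, claim 2 of Proposition 6 gives $\gamma^-(t)\le\xi(t)$, and claim 1 gives the limit. The limit $u^+$ is symmetric.

Finally, $\gamma^-\le\gamma^+$. Otherwise the two regions in (2) would overlap arbitrarily near $P$ in $t<\bar t$. This forces $u^-=u^+$, and then the two curves coincide for $t\le\bar t$. ∎

*Proof of (b).* Let $u^-=u^+$. For $t\ge\bar t$, continuity at $P$ follows from (12). For $t<\bar t$, the lines $\gamma^\pm$ coincide, so (2) gives the limit off this line. Right-continuity in $x$ gives it on the line. ∎

This completes the proof of Theorem 1.

**Remark.** Statement (b) is false for Lipschitz fluxes. Take $f(u)=|u|$. Let $u=-\operatorname{sgn}x$ for $|x|<1-t$, and $u=0$ elsewhere. All three jumps satisfy the Rankine–Hugoniot and Oleinik conditions. Here $u(1,\cdot)\equiv0$, but $u$ is discontinuous at $(1,0)$.

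## 6. Complement: the wave representation

For $z\in\Gamma_t$, let $\ell_t(z)$ be the variation of the height along $\Gamma_t$ from $-\infty$ to $z$. The height of $z$ is then $v_t(\ell_t(z))$, where $v_t$ is Lipschitz on $[0,V(t)]$, $|v_t'|=1$ a.e., and $v_t(0)=u_0(-\infty)$. Put $J=(0,V(0))$ and $\mathtt u=v_0$.

**Theorem 7** (wave representation, cf. [4]). There are a Borel function $T:J\to[0,\infty]$ and a function $X(t,s)$, defined for $0\le t\le T(s)$, with the following properties.

1. $X$ is nondecreasing in $s$. Each *wave* $X(\cdot,s)$ is $\Lambda$-Lipschitz and solves $\partial_tX=\lambda(t,X)$ a.e.
2. With $\mathtt a(t,s)=\mathtt u'(s)\mathbf 1_{\{t<T(s)\}}$, for every $t\ge0$,
$$D_xu(t)=X(t,\cdot)_\#(\mathtt a\,ds),\qquad |D_xu(t)|=X(t,\cdot)_\#(|\mathtt a|\,ds),$$
$$\mathtt u(s)=u_0(-\infty)+\int_0^s\mathtt a(t,s')\,ds'\quad\text{if }t<T(s).$$
3. For $P\in\Xi$, the limits (2) also hold when $\gamma^-$ and $\gamma^+$ are the lower and upper envelopes of the waves through $P$. A null set of these waves may be omitted.

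For $P\notin\Xi$, the limits (2) hold for any curves, by (b).

**Lemma 8.** Let $0\le t<t'$, and let $(x_1',w_1)\preceq\dots\preceq(x_N',w_N)$ lie in $\Gamma_{t'}$. Then there are $(x_1,w_1)\preceq\dots\preceq(x_N,w_N)$ in $\Gamma_t$ with $|x_i-x_i'|\le\Lambda(t'-t)$.

*Proof.* Let $\tau$ be the infimum of the times in $[t,t']$ that can replace $t$ in the conclusion. The function $V$ is nonincreasing and lower semicontinuous, hence right-continuous. By Lemma 3, the conclusion holds at $\tau$.

Suppose that $\tau>t$. Let $\bar x$ be one of the finitely many abscissae occupied at time $\tau$. Let $\xi^\pm$ be the characteristics given by Proposition 6 at $(\tau,\bar x)$. For $s<\tau$, the points $z^\pm=(\xi^\pm(s),u^\pm)$ lie in $\Gamma_s$, with abscissae within $\Lambda(\tau-s)$ of $\bar x$.

If $u^-=u^+$, move all the points over $\bar x$ to $z^-$. Otherwise $z^-\preceq z^+$ for $s$ close to $\tau$, because by Proposition 6 all points preceding $z^-$ with abscissa near $\bar x$ have height near $u^-$. In this case, move each point over $\bar x$ to the first point of the same height on the arc from $z^-$ to $z^+$.

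For $s$ close to $\tau$ these moves preserve the order. This contradicts the choice of $\tau$. ∎

*Proof of Theorem 7.*

*Step 1: a consistent choice.* Let $\Gamma_t^G$ be the set of points of $\Gamma_t$ with height in $G$. By (9), it has finitely many points of each height. We claim that there are maps $\iota_t:\Gamma_t^G\to\Gamma_0^G$, with $\iota_0=\mathrm{id}$, such that:

- each $\iota_t$ is strictly increasing and preserves heights;
- for $t<t'$ and $(x',w)\in\Gamma_{t'}^G$, there is $(x,w)\in\Gamma_t^G$ with $\iota_t(x,w)=\iota_{t'}(x',w)$ and $|x-x'|\le\Lambda(t'-t)$.

Each unknown $\iota_t(z)$ ranges over a finite set, and each individual requirement involves finitely many unknowns. By Tychonoff's theorem, it suffices to meet the requirements for finitely many times and heights.

For these, compose the maps given by Lemma 8 between consecutive times. To make those maps injective, first insert a point of a different height between any two consecutive points of equal height. Such a point exists because each height in $G$ is attained finitely often. This proves the claim.

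*Step 2: the representation.* Through $\ell_t$, identify $\Gamma_t^G$ with $v_t^{-1}(G)\cap(0,V(t))$. For Borel sets $A\subset(0,V(t))$, the indicatrix formula reads
$$|A|=\int\#\big(A\cap v_t^{-1}(w)\big)\,dw.$$
So $\Gamma_t^G$ has full measure in $(0,V(t))$. The strictly increasing map $\iota_t$ has a Borel image $E_t\subset J$. Since $\mathtt u\circ\iota_t=v_t$, the same formula shows that $\iota_t$ preserves Lebesgue measure. Its inverse on $E_t$ is therefore $m_t(s)=|E_t\cap(0,s]|$.

The Lipschitz functions $v_t\circ m_t$ and $\mathtt u$ agree on $E_t$, so $v_t'\circ m_t=\mathtt u'$ a.e. on $E_t$. Thus $\iota_t$ pushes $dy$ to $\mathbf 1_{E_t}ds$, and $v_t'\,dy$ to $\mathbf 1_{E_t}\mathtt u'\,ds$. The abscissa map pushes the same two measures to $|D_xu(t)|$ and $D_xu(t)$.

For $s\in E_t$, let $X(t,s)$ be the abscissa of $\iota_t^{-1}(s)$. All three formulas in property 2 now hold with $\mathbf 1_{E_t}\mathtt u'$ in place of $\mathtt a$.

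The sets $E_t$ decrease in $t$. Put $T(s)=\sup\{t:s\in E_t\}$. Then $\{T>t\}$ is a Borel subset of $E_t$ with measure $V(t+)=V(t)=|E_t|$. This gives property 2.

Extend $X$ to $t=T(s)$ by continuity. On the null set $J\setminus E_0$, put $T=0$ and let $X(0,s)$ be the abscissa of any point with $\ell_0=s$. Monotonicity and the Lipschitz bound follow from Step 1. Each wave with $T(s)>0$ lies in the finite union (9) for $t<T(s)$, and Lipschitz functions have equal derivatives a.e. where they agree. This gives property 1.

*Step 3: envelopes.* Let $r>0$, and let $t$ be close to $\bar t$, with $|t-\bar t|<r$. The variation of $u(t)$ on $(\bar x-r,\gamma^-(t))$ is the measure of the set of waves located there with $T(s)>t$. Up to a null set, these waves do not pass through $P$. So each satisfies
$$\bar t-r<T(s)<\bar t,\qquad\text{or}\qquad T(s)\ge\bar t\ \text{ and }\ 0<|X(\bar t,s)-\bar x|\le(1+2\Lambda)r.$$
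These sets of labels decrease to the empty set as $r\downarrow0$. Hence that variation is at most $\omega(r)$, where $\omega(r)\to0$.

Since $u(t)\to u(\bar t)$ in $L^1(\bar x-r,\bar x-r/2)$, letting $t\to\bar t$ and then $r\to0$ gives the limit $u^-$ in (2). The limit $u^+$ is symmetric. ∎
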